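\documentclass[twocolumn]{autart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{Remark}{Remark}[section]
\newtheorem{Problem}{Problem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}
\newenvironment{Proof}{\noindent{\em Proof:\/}}{\hfill $\Box$\par}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{frontmatter}

\title{Global Fair Regulation of Capacity-Limited Nonlinear Networks by Event-Triggered Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper solves the global fair regulation problem for agents that compete for a limited resource through saturated inputs and an unknown nonlinear coupling. Agner, Kergus, Rantzer, Tarbouriech and Zaccarian conjectured that, for a linear M-matrix coupling, PI controllers with a shared anti-windup signal always reach the steady state with the least maximal error. We obtain three results. First, the conjecture is false for three or more agents, however the gains are chosen. Second, for five or more agents, every time-invariant controller that equalizes the errors around a smooth nondegenerate operating point with one saturated agent is destabilized by some M-matrix, even if it is centralized and of arbitrary order. Finally, local PI controllers with an event-triggered common reference achieve global convergence for the whole nonlinear class and every constant disturbance. This design needs no model of the coupling, broadcasts one bit per event, and has a prescribed minimal inter-event time. Its reference reaches accuracy $\epsilon$ after $O(\log(1/\epsilon))$ events, at a rate per event that is the same for all networks.
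\end{abstract}

\end{frontmatter}

\section{Introduction}
Many networks have to divide a limited resource among a large number of agents. Examples arise in congestion control \cite{Low}, in buffer networks \cite{Bauso} and in district heating \cite{Agner22}, where a building that opens its valve reduces the flow to the other buildings. When the demand exceeds the capacity, the regulation errors cannot all vanish. The fair regulation problem then asks for a controller that makes the largest error as small as possible without knowing how the agents are coupled. It was posed for linear couplings in \cite{Agner23} and extended to nonlinear couplings in \cite{AR}. In this paper, we give a globally convergent solution for the nonlinear class.

Several controllers with optimal steady states are available for such networks. Reference \cite{Bauso} minimized a quadratic cost by a saturated linear feedback built from the coupling matrix, and reference \cite{Blanchini} minimized various norms of the flows. For an unknown M-matrix coupling, reference \cite{Agner24} proved that decentralized PI controllers with local anti-windup are globally stable. Their equilibrium minimizes a weighted sum of the errors, which may leave the whole shortage to a few agents. In \cite{Agner23}, the local anti-windup signals were replaced by their sum. The resulting equilibrium was shown to minimize the largest error, and global convergence to it was conjectured. Reference \cite{AR} extended both designs to nonlinear couplings. For the second design, it proved global stability under a smallness condition on the disturbance and left the general case open. To our knowledge, neither the conjecture nor the underlying design problem has been settled.

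Our results go beyond \cite{Agner23,AR} in three respects. First, we disprove the conjecture for every choice of the gains, and we give an unstable example with identical agents and a diagonally dominant coupling. Second, we show that adding controller states or communication links does not remove the obstruction, as long as the controller is smooth and nondegenerate at its operating point. Finally, we solve the design problem by an event-triggered controller. It assumes no Lipschitz condition on the coupling and no bound on the time scales of the network. It also covers the disturbances for which the controller of \cite{Agner23,AR} has no equilibrium, and it tolerates bounded variations of the disturbance.

Our design keeps the local loops, the tuning rule and the coordinates of \cite{Agner24,AR}, and supplies all loops with a common reference. These loops form a monotone control system in the sense of \cite{Angeli}. The difficulty is to decide, without a model, when they have settled well enough for the reference to be changed. Starting from a max-separable Lyapunov function of the type studied in \cite{Dirr}, we prove an inequality that bounds the distance to the steady state by the observed oscillation of the controller signals. The inequality contains no constant of the plant, so it can be used in a relative-threshold trigger \cite{Tabuada} checked at discrete times \cite{Heemels}. The reference is then updated by the one-bit step-size rule of \cite{Jayant}, with the factors used in \cite{Rprop}.

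{\bf Notation.} $\col(\cdot)$ stacks its arguments, and $\one$ is the vector of ones. Inequalities between vectors, and upper and lower limits of vectors, are componentwise. We write $\sat(u)=\max\{-1,\min\{1,u\}\}$ and $\dz(u)=u-\sat(u)$, also componentwise. For a continuous scalar function $f$ and a compact interval $I$ of length $|I|$, $\osc_I f=\max_I f-\min_I f$. An M-matrix is a real square matrix with nonpositive off-diagonal entries and spectrum in the open right half-plane. Its inverse is nonnegative, and is positive if the matrix is irreducible \cite{Berman}. $\mathcal{M}$ denotes the set of $n\times n$ M-matrices whose off-diagonal entries are all negative. The imaginary unit is $\mathrm{i}$.

\section{Problem formulation and preliminaries}
We study the following network from \cite{AR}:
\begin{equation}\label{plant}
\dot{x}_i=-a_ix_i+b_i(v)+w_i,\quad v=\sat(u),
\end{equation}
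where $i=1,\dots,n$, $x_i\in\R$ is the measured regulation error of agent $i$, $u_i\in\R$ is its input, $a_i>0$, and $w_i$ is an unknown constant disturbance. The applied input $v$ lies in $S=[-1,1]^n$. Other saturation limits reduce to these by an affine change of each input. Let $A=\diag(a_1,\dots,a_n)$. The coupling $b:S\to\R^n$ is unknown, apart from the following property.

\begin{Assumption}\label{A1}
The map $b$ is continuous, and there is a vector $\eta$ with positive entries such that, for all $v,v'\in S$ with $v\ge v'$ and $v\ne v'$,
\begin{enumerate}
\item[(i)] $b_i(v)\le b_i(v')$ whenever $v_i=v_i'$;
\item[(ii)] $\eta^T(b(v)-b(v'))>0$.
\end{enumerate}
\end{Assumption}

\begin{Remark}
Condition (i) says that the agents compete, and (ii) says that larger inputs raise the total supply. This is Assumption 1 of \cite{AR}, except that the inequality in (i) need not be strict. If $b(v)=Bv$ for an M-matrix $B$, then Assumption \ref{A1} holds with $\eta^T=\one^TB^{-1}$. In this case, we even have
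\begin{equation}\label{strong}
\eta^T(b(v)-b(v'))\ge\gamma\one^T(v-v'),\quad v\ge v',
\end{equation}
for some $\gamma>0$. The vector $\eta$ will not be used by the controller.
\end{Remark}

A constant input $v$ produces the steady-state error $y(v)=A^{-1}(b(v)+w)$. We call $w$ \emph{equalizable} if $y_1(v)=\dots=y_n(v)$ for some $v\in S$. The problem to be solved is the following.

\begin{Problem}\label{P1}
Find a controller that does not depend on $b$ or $w$ such that, for every $b$ satisfying Assumption \ref{A1}, every $w\in\R^n$ and every initial state, $v(t)\to v^*$ and $x(t)\to y(v^*)$, where
\begin{enumerate}
\item $v^*$ minimizes $\|y(v)\|_\infty$ over $S$ if $w$ is equalizable;
\item $v^*$ maximizes $\min_iy_i(v)$ over $S$ otherwise.
\end{enumerate}
\end{Problem}

The controller proposed in \cite{Agner23,AR} is
\begin{equation}\label{rankone}
\dot{z}_i=x_i+\beta\one^T\dz(u),\quad u_i=-p_ix_i-r_iz_i,
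\end{equation}
with positive gains $p_i$, $r_i$ and $\beta$. All errors are equal at any of its equilibria, so it can only address the first case of Problem \ref{P1}.

\begin{Remark}\label{Rconj}
The conjecture concerns $A=I$ and $b(v)=Bv$, where $B$ is an M-matrix with a positive inverse. Let $\hat{a}=B^{-1}\one$ and $\hat{w}=B^{-1}w$. Suppose that
\begin{equation}\label{hyp}
\max_i\frac{\hat{w}_i-1}{\hat{a}_i}<\min_i\frac{\hat{w}_i+1}{\hat{a}_i},
\end{equation}
and that either $\dz(\hat{w})=0$ or $|\dz(\hat{w}_i)|/\hat{a}_i$ is maximal for exactly one index $i$. By Lemma 2 and Theorem 1 of \cite{Agner23}, the closed loop \eqref{plant}, \eqref{rankone} then has a unique equilibrium, whose input is the unique minimizer of $\|y(v)\|_\infty$. Conjecture 1 of \cite{Agner23} states that this equilibrium attracts every trajectory if $p_i>r_i$ for all $i$.
\end{Remark}

In place of \eqref{rankone}, we will use the control law
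\begin{equation}\label{law}
\begin{split}
\dot{z}_i&=x_i-\rho(t)+\kappa_i\dz(u_i),\\
u_i&=-p_ix_i-r_iz_i,\\
\rho(t)&=\rho_k,\quad t\in[t_k,t_{k+1}),
\end{split}
\end{equation}
where $p_i,r_i,\kappa_i>0$ and $t_0=0$. The event times $t_k$ and the references $\rho_k$ will be specified in the next section.

If $\rho$ is constant, the equilibria of \eqref{plant}, \eqref{law} correspond to the solutions of $Y(u)=\rho\one$, where
\[
Y_i(u)=y_i(\sat(u))+\kappa_i\dz(u_i).
\]
To identify the right reference, define
\begin{equation}\label{rhostar}
\begin{split}
\overline{\lambda}&=\max_{v\in S}\min_iy_i(v),\quad
\underline{\lambda}=\min_{v\in S}\max_iy_i(v),\\
\rho^*&=\min\{\overline{\lambda},\max\{0,\underline{\lambda}\}\}.
\end{split}
\end{equation}
The next proposition reduces Problem \ref{P1} to a search for the unknown number $\rho^*$. Its first step is the usual inverse monotonicity argument for M-functions \cite{Rheinboldt}; see also Lemma 2 of \cite{AR}.

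\begin{Proposition}\label{Pss}
Under Assumption \ref{A1}, the following statements hold.
\begin{enumerate}
\item For each $\rho\in\R$, the equation $Y(u)=\rho\one$ has a unique solution $\bu(\rho)$. Each $\bu_i$ is a continuous increasing bijection of $\R$.
\item $\bu(\rho)\le\one$ if and only if $\rho\le\overline{\lambda}$, and $\bu(\rho)\ge-\one$ if and only if $\rho\ge\underline{\lambda}$.
\item $w$ is equalizable if and only if $\underline{\lambda}\le\overline{\lambda}$. In either case, $v^*=\sat(\bu(\rho^*))$ is optimal in the sense of Problem \ref{P1}.
\end{enumerate}
\end{Proposition}
\begin{Proof}
The functions $\sat$ and $\dz$ are nondecreasing and add up to the identity. Hence $Y$ satisfies (i) and (ii) of Assumption \ref{A1} on all of $\R^n$, with $A\eta$ in place of $\eta$. We claim that
\begin{equation}\label{inverse}
Y(u)\le Y(u')\ \Longrightarrow\ u\le u'.
\end{equation}
Let $u''$ be the componentwise maximum of $u$ and $u'$. For each $i$, either $u_i''=u_i$ or $u_i''=u_i'$, and in both cases (i) gives $Y_i(u'')\le Y_i(u')$. Since $u''\ge u'$, (ii) forces $u''=u'$. This proves \eqref{inverse}.

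The equation $Y(u)=\rho\one$ can be written as
\[
u_i=\sat(u_i)+\kappa_i^{-1}\big(\rho-y_i(\sat(u))\big),\quad i=1,\dots,n.
\]
The right side is continuous and bounded in $u$, so Brouwer's theorem gives a solution. It is unique by \eqref{inverse}. The same formula shows that $\bu_i(\rho)-\rho/\kappa_i$ is bounded. Thus $\bu$ is locally bounded and has a closed graph, so it is continuous, and each $\bu_i$ is onto. If $\rho<\rho'$, then $\bu(\rho)\le\bu(\rho')$ by \eqref{inverse}. Equality in component $i$ would give $\rho'\le\rho$ by (i). This proves (1).

If $\bu(\rho)\le\one$, then $\dz(\bu(\rho))\le0$, and therefore
\begin{equation}\label{floor}
y(\sat(\bu(\rho)))\ge\rho\one,
\end{equation}
which implies $\rho\le\overline{\lambda}$. Conversely, if $\rho\le\overline{\lambda}$, then some $v\in S$ satisfies $Y(v)=y(v)\ge\rho\one$, and \eqref{inverse} gives $\bu(\rho)\le v\le\one$. The second equivalence in (2) is symmetric.

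If $y(v)=\lambda\one$, then $\underline{\lambda}\le\lambda\le\overline{\lambda}$. Conversely, let $\underline{\lambda}\le\overline{\lambda}$. Then $\rho^*$ is the point of $[\underline{\lambda},\overline{\lambda}]$ nearest to zero. By (2), $\bu(\rho^*)\in S$, so $y(v^*)=\rho^*\one$. Moreover, every $v\in S$ satisfies
\[
\|y(v)\|_\infty\ge\max\{0,\underline{\lambda},-\overline{\lambda}\}=|\rho^*|.
\]
Finally, if $\underline{\lambda}>\overline{\lambda}$, then $\rho^*=\overline{\lambda}$, and \eqref{floor} shows that $v^*$ maximizes $\min_iy_i(v)$.
\end{Proof}

The distinction between the two cases of Problem \ref{P1} is unavoidable.

\begin{Proposition}\label{Pno}
Let $n\ge5$ and $A=I$. No deterministic causal controller whose inputs are piecewise Lipschitz on bounded time intervals makes $v(t)$ converge to a minimizer of $\|y(v)\|_\infty$ for all $w$ and all smooth $b$ satisfying Assumption \ref{A1}.
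\end{Proposition}
\begin{Proof}
Let $\epsilon=1/(2n)$, $b_i(v)=v_i-\epsilon\sum_{j\ne i}v_j$ and $w=\col(4,-4,0,\dots,0)$. Then $y_1-y_2\ge6-2\epsilon$ on $S$, so $\|y\|_\infty\ge3-\epsilon$. On the set
\[
Z=\{v\in S:\ v_1=-1,\ v_2=1,\ v_3+\dots+v_n=0\},
\]
we have $y_1=-y_2=3-\epsilon$ and $|y_j|\le3/2$ for $j\ge3$.

Suppose that such a controller exists, and fix one closed-loop trajectory for this plant. Since $v(t)$ converges, the closure $C$ of its range is a countable union of Lipschitz arcs and points. As $Z$ has dimension $n-3\ge2$, there is a point $v'\in Z\setminus C$. Take a smooth function $\chi$ that vanishes on $C$ and has $\chi(v')=1$, and add $\epsilon'\chi(v)\col(-1,1,0,\dots,0)$ to $b(v)$.

For small $\epsilon'>0$, the Jacobian of the new coupling still has negative off-diagonal entries and positive column sums, so Assumption \ref{A1} holds with $\eta=\one$. The fixed trajectory is also a closed-loop trajectory of the new plant. Its limit has cost at least $3-\epsilon$, whereas $v'$ has cost $3-\epsilon-\epsilon'$. This is a contradiction.
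\end{Proof}

\section{Main Result}
We begin by showing why \eqref{rankone} and its smooth modifications fail. For this purpose, it suffices to consider $b(v)=Bv$ with $B\in\mathcal{M}$. Put
\begin{equation}\label{op}
\begin{split}
x^0&=-\one,\quad v^0=\col(0,\dots,0,1),\\
w_B&=Ax^0-Bv^0.
\end{split}
\end{equation}
For $w=w_B$, the steady states with $y(v)=\lambda\one$ satisfy
\begin{equation}\label{line}
v=v^0+(\lambda+1)B^{-1}A\one,
\end{equation}
where $B^{-1}A\one$ has positive entries. Hence $\overline{\lambda}=\rho^*=-1$, and $(x^0,v^0)$ is the fair steady state for every $B\in\mathcal{M}$.

Agent $n$ is saturated at this steady state. The linearizations below therefore depend on $B$ only through the matrix $N$ of its first $n-1$ columns. Let $\mathcal{T}$ be the set of real $n\times(n-1)$ matrices $N$ with $N_{ii}\ge0$ and $N_{ij}\le0$ for $i\ne j$ that are lower triangular after a renumbering of the first $n-1$ agents.

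\begin{Remark}\label{Rclosure}
Every $N\in\mathcal{T}$ is a limit of matrices formed by the first $n-1$ columns of members of $\mathcal{M}$. Indeed, $[N\ 0]+\epsilon I$ is an M-matrix for each $\epsilon>0$, and it remains one if its off-diagonal entries are slightly decreased. Since eigenvalues depend continuously on $N$, an eigenvalue with positive real part for some $N\in\mathcal{T}$ yields such an eigenvalue for some $B\in\mathcal{M}$.
\end{Remark}

\begin{Theorem}\label{Tconj}
Let $n\ge3$, and let $a_i,p_i,r_i,\beta$ be any positive numbers. There is $B\in\mathcal{M}$ such that the closed loop \eqref{plant}, \eqref{rankone} with $b(v)=Bv$ and $w=w_B$ has a unique equilibrium, which is unstable and attracts only a set of measure zero. If $A=I$, the hypotheses in Remark \ref{Rconj} hold. In particular, Conjecture 1 of \cite{Agner23} is false.
\end{Theorem}
\begin{Proof}
Let $B\in\mathcal{M}$. At an equilibrium, $x=\lambda\one$ with $\lambda=-\beta\one^T\dz(u)$, and \eqref{line} holds. From $v_n\le1$, we get $\lambda\le-1$. Thus some $v_i$ equals $1$, which forces $\lambda=-1$. The unique equilibrium is therefore given by $x=x^0$ and $u=\col(0,\dots,0,1+1/\beta)$.

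If $A=I$, then $\hat{w}=-\hat{a}-v^0$. The right side of \eqref{hyp} equals $-1$, and the left side is smaller. Also, $|\dz(\hat{w}_i)|/\hat{a}_i$ equals $1$ for $i=n$ and is less than $1$ for $i<n$. So the hypotheses in Remark \ref{Rconj} hold.

The closed loop is affine near the equilibrium. Let $h_i(s)=(p_is+r_i)/(s+a_i)$. Eliminating $x$ and $z$ shows that a number $s$ with $\mathrm{Re}\,s>0$ is an eigenvalue if the equations
\begin{equation}\label{eig}
s\tilde{u}_i=-h_i(s)\sum_{j<n}N_{ij}\tilde{u}_j-\beta r_i\tilde{u}_n,\quad 1\le i\le n,
\end{equation}
have a nonzero solution. Take $N\in\mathcal{T}$ with $N_{21}=-\tau^2$, $N_{n2}=-\tau$ and all other entries zero, where $\tau>0$. Set $\tilde{u}_n=1$. The first $n-1$ equations determine $\tilde{u}_1,\dots,\tilde{u}_{n-1}$, and the last one becomes
\[
s^3+\beta r_ns^2+\beta r_2\tau h_n(s)s+\beta r_1\tau^3h_2(s)h_n(s)=0.
\]
Substitute $s=\tau\varsigma$ and divide by $\tau^3$. As $\tau\to\infty$, the left side tends to $\varsigma^3+\beta r_1p_2p_n$, locally uniformly on $\mathrm{Re}\,\varsigma>0$. The limit has a zero with argument $\pi/3$. By Hurwitz's theorem, there is an eigenvalue with positive real part for large $\tau$. Remark \ref{Rclosure} then gives the required $B$.

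A trajectory that converges to the equilibrium eventually stays in the region where the system is affine. From then on, it lies in the stable subspace, which is a proper affine subspace. The vector field is globally Lipschitz, so its flow maps send null sets to null sets. Hence the set of attracted states is contained in a countable union of null sets.
\end{Proof}

\begin{Remark}
It is known that a nonnegative rank-one perturbation of a singular M-matrix need not be positive stable \cite{Bierkens,Anehila}. Theorem \ref{Tconj} rests on a related effect: the shared signal closes a negative feedback loop around a chain of positive couplings. Here the instability occurs in the saturated PI loop, for arbitrary prescribed gains.
\end{Remark}

Next, consider an arbitrary centralized controller
\begin{equation}\label{general}
\dot{\xi}=f(\xi,x),\quad v=g(\xi,x)\in S,
\end{equation}
where $\xi$ has any finite dimension. Suppose that $f(\xi^0,x^0)=0$ and $g(\xi^0,x^0)=v^0$ for some $\xi^0$, and that $f$ and $g$ are $\mathcal{C}^1$ near $(\xi^0,x^0)$. Then $(x^0,\xi^0)$ is a closed-loop equilibrium for every $B\in\mathcal{M}$ with $w=w_B$. Denote the Jacobian at this equilibrium by $\mathcal{J}(B)$.

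\begin{Theorem}\label{Tsmooth}
Let $n\ge5$. Suppose that, for one $B_0\in\mathcal{M}$, the matrix $\mathcal{J}(B_0)$ is nonsingular, and that the equilibrium given by the implicit function theorem satisfies $x_1=\dots=x_n$ for all $w$ near $w_{B_0}$. Then $\mathcal{J}(B)$ has an eigenvalue with positive real part for some $B\in\mathcal{M}$.
\end{Theorem}
\begin{Proof}
The function $g_n$ attains its maximum at $(\xi^0,x^0)$, so its derivative vanishes there. Writing $x$ and $\xi$ for deviations, we can thus put the linearization in the form
\[
\dot{x}=-Ax+N\nu,\quad \dot{\xi}=A_c\xi+B_cx,\quad \nu=C_c\xi+D_cx,
\]
where $\nu$ has $n-1$ components. Let $N_0$ correspond to $B_0$.

For small $|s|$ and $d\in\C^n$, define
\[
\col(x,\xi)=(sI-\mathcal{J}(B_0))^{-1}\col(d,0)
\]
and $\nu=C_c\xi+D_cx$. Then $s\xi=A_c\xi+B_cx$ and $(sI+A)x=N_0\nu+d$. At $s=0$, the vector $x$ is the derivative of the equilibrium error with respect to $w$, applied to $d$. Hence it is a multiple of $\one$. It follows that the linear map $d\mapsto(x_1,\nu)$ is injective at $s=0$, and thus invertible for small $|s|$.

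We may therefore prescribe $\lambda=x_1\in\C$ and $\nu\in\C^{n-1}$ freely. Then
\begin{equation}\label{param}
\hat{x}:=(sI+A)x=\lambda\ell(s)+E(s)\nu,
\end{equation}
where $\ell$ and $E$ are real rational functions with $\ell(0)=A\one$ and $E(0)=0$. If $\hat{x}=N\nu$ and $\nu\ne0$, then $\col(x,\xi)$ is an eigenvector of the linearization for $N$, with eigenvalue $s$.

Assume that the conclusion fails. By Remark \ref{Rclosure}, for small $|s|$ with $\mathrm{Re}\,s>0$,
\begin{equation}\label{excl}
\hat{x}\ne N\nu\quad\mbox{for all }N\in\mathcal{T},\ \lambda\in\C,\ \nu\ne0.
\end{equation}

First, let $s>0$ be real and small, so that all $\ell_i(s)$ are positive. Put $\alpha_{il}=E_{il}/\ell_i$. Fix distinct $i,j<n$ and a real vector $\nu$ with $\nu_i>0>\nu_j$. We claim that
\begin{equation}\label{sign}
\sum_{l<n}(\alpha_{il}-\alpha_{jl})\nu_l<0.
\end{equation}
Otherwise, choose a real $\lambda$ such that $\hat{x}_i=0$, which gives $\hat{x}_j\le0$. Then $\hat{x}_j$ is a nonnegative multiple of $\nu_j$, and every $\hat{x}_l$ with $l\notin\{i,j\}$ is a nonpositive combination of $\nu_i$ and $\nu_j$. Hence $\hat{x}=N\nu$ for some $N\in\mathcal{T}$, with agents $i$ and $j$ numbered first. This contradicts \eqref{excl} and proves \eqref{sign}.

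The components $\nu_l$ with $l\notin\{i,j\}$ are arbitrary in \eqref{sign}, so $\alpha_{il}=\alpha_{jl}$ for these $l$. Thus, for each $l<n$, the functions $\alpha_{il}$ with $i<n$ and $i\ne l$ have a common value $\alpha_l$. Put $\psi_l=\alpha_l-\alpha_{ll}$. Then \eqref{sign} reads $-\psi_i\nu_i+\psi_j\nu_j<0$. Consequently, $\psi_i(s)$ and $\psi_j(s)$ are nonnegative and not both zero.

The identities just obtained are between rational functions, so they extend to small complex $s$. They turn \eqref{param} into
\begin{equation}\label{structure}
\hat{x}_i=\ell_i(s)\big(\mu-\psi_i(s)\nu_i\big),\quad i<n,
\end{equation}
where $\mu=\lambda+\sum_l\alpha_l\nu_l$ can be chosen freely. At most one $\psi_i$ vanishes identically, and $n-1\ge4$. Since $E(0)=0$, we may renumber the first $n-1$ agents so that
\[
\ell_j(s)\psi_j(s)=C_js^{q_j}(1+O(s)),\quad j=2,3,4,
\]
with $C_j>0$ and integers $q_j\ge1$.

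Now we pass to a complex $s$. Choose $\theta$ such that
\[
\frac{\pi}{q_2+q_3+q_4}<\theta<\min\Big\{\frac{\pi}{2},\frac{\pi}{q_2},\frac{\pi}{q_3},\frac{\pi}{q_4}\Big\}.
\]
Then choose $\varphi_j\in(0,q_j\theta)$ with $\pi<\varphi_2+\varphi_3+\varphi_4<2\pi$. Fix $s$ with argument $\theta$ and so small a modulus that
\begin{equation}\label{angles}
\varphi_j<\arg\big(\ell_j(s)\psi_j(s)\big)<\pi,\quad j=2,3,4.
\end{equation}
For $R>0$, set $\nu_1=1$, $\mu=\psi_1(s)$,
\[
\nu_j=R\,\mathrm{e}^{-\mathrm{i}(\varphi_2+\dots+\varphi_j)},\quad j=2,3,4,
\]
and $\nu_j=0$ for $j>4$. By \eqref{structure}, $\hat{x}_1=0$.

For $j=2,3,4$, \eqref{angles} shows that $\nu_{j-1}$ is a combination of $\nu_j$ and $\ell_j\psi_j\nu_j$ with positive coefficients. Equivalently, $-\ell_j\psi_j\nu_j$ lies in the open planar cone generated by $\nu_j$ and $-\nu_{j-1}$. Neither this cone nor $\ell_j\mu$ depends on $R$. So, for large $R$, $\hat{x}_j$ lies in the same cone, that is,
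\[
\hat{x}_j=N_{jj}\nu_j+N_{j,j-1}\nu_{j-1},\quad N_{jj}>0>N_{j,j-1}.
\]
Finally, the angular gaps between $\nu_1,\dots,\nu_4$ are $\varphi_2$, $\varphi_3$, $\varphi_4$ and $2\pi-\varphi_2-\varphi_3-\varphi_4$, which are all less than $\pi$. Hence every complex number, and in particular each of $\hat{x}_5,\dots,\hat{x}_n$, is a nonpositive combination of $\nu_1,\dots,\nu_4$. Thus $\hat{x}=N\nu$ for some $N\in\mathcal{T}$, contrary to \eqref{excl}.
\end{Proof}

\begin{Remark}
For $w$ near $w_{B_0}$, the optimal steady state is unique and has equal errors, by Remark \ref{Rconj} applied to $A^{-1}B_0$ and $A^{-1}w$. So Theorem \ref{Tsmooth} covers every controller \eqref{general} that solves the problem for $B_0$ with an exponentially stable $\mathcal{C}^1$ operating point at $w=w_{B_0}$. This includes linear anti-windup compensators of any order that hold $u_n$ strictly above its limit.

The theorem does not cover nonsmooth controllers, or adaptive controllers with a continuum of equilibria. In particular, it is consistent with low-gain integral control, where the gain either depends on the plant \cite{Weiss} or is tuned online \cite{Fliegner}.
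\end{Remark}

We now complete the design of \eqref{law}. The local gains obey the tuning rule of \cite{Agner24,AR}, with equality allowed.

\begin{Assumption}\label{A2}
For $i=1,\dots,n$, $r_i\le a_ip_i$ and $\kappa_ip_i\le1$.
\end{Assumption}

\begin{Remark}
To satisfy Assumption \ref{A2}, agent $i$ only needs a positive lower bound on its own coefficient $a_i$.
\end{Remark}

Fix any $T>0$ and $\delta_{\min}\ge0$. A coordinator stores the reference $\rho_k$, a step size $\delta_k$ and a direction $\sigma_k\in\{-1,1\}$. Their initial values are arbitrary, subject to $\delta_0>0$ and $\delta_0\ge\delta_{\min}$. For a compact interval $I$, let
\begin{equation}\label{Delta}
\Delta(I)=\frac{1}{|I|}\sum_{i=1}^n\Big(\osc_Iz_i+\frac{\osc_Iu_i}{r_i}\Big).
\end{equation}
After $t_k$, the coordinator examines the consecutive windows
\[
I_{k,j}=[t_k+(2^j-1)T,\ t_k+(2^{j+1}-1)T],\quad j\ge0.
\]
The next event occurs at the end of the first window on which $\Delta$ is small relative to the step size:
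\begin{equation}\label{trigger}
t_{k+1}=\inf\{\max I_{k,j}:\ j\ge0,\ \Delta(I_{k,j})\le\delta_k/4\}.
\end{equation}
With $u$ evaluated at $t_{k+1}$, the coordinator sets $\sigma_{k+1}=-1$ if
\begin{equation}\label{direction}
\max_iu_i>1\quad\mbox{or}\quad\big(\rho_k>0\mbox{ and }\min_iu_i\ge-1\big),
\end{equation}
and $\sigma_{k+1}=1$ otherwise. It then updates
\begin{equation}\label{update}
\begin{split}
\delta_{k+1}&=\begin{cases}
6\delta_k/5,&\sigma_{k+1}=\sigma_k,\\
\max\{\delta_k/2,\delta_{\min}\},&\sigma_{k+1}\ne\sigma_k,
\end{cases}\\
\rho_{k+1}&=\rho_k+\sigma_{k+1}\delta_{k+1}.
\end{split}
\end{equation}

\begin{Remark}
Like \eqref{rankone}, this mechanism only uses sums of local quantities. These are the sum in \eqref{Delta} and the sums of the positive and of the negative parts of $\dz(u_i)$. They are needed only at the ends of the windows, which the agents time with a common clock. If the agents keep copies of $(\rho_k,\delta_k,\sigma_k)$, then the coordinator broadcasts just the bit $\sigma_{k+1}$ at each event. No signal is differentiated, and $n$ need not be known.
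\end{Remark}

Put $c_i=r_i/p_i$. In the analysis, we allow the disturbance in \eqref{plant} to be $w+\tilde{w}(t)$, where $\tilde{w}$ is piecewise continuous and right continuous, and
\begin{equation}\label{omega}
|\tilde{w}_i(t)|\le c_i\omega,\quad t\ge0,\quad i=1,\dots,n,
\end{equation}
for an unknown $\omega\ge0$. The quantities $y$, $\bu$ and $\rho^*$ still refer to $w$. Since $b$ is merely continuous, we do not assume uniqueness of solutions, and all statements apply to every solution.

Let $\bar{z}_i=-z_i$, $\bar{u}_i=u_i/r_i$ and $X=\col(\bar{z},\bar{u})\in\R^{2n}$. Then $x_i=c_i(\bar{z}_i-\bar{u}_i)$, and the closed loop \eqref{plant}, \eqref{law} becomes
\begin{equation*}
\begin{split}
\dot{\bar{z}}_i={}&c_i(\bar{u}_i-\bar{z}_i)-\kappa_i\dz(r_i\bar{u}_i)+\rho,\\
\dot{\bar{u}}_i={}&(a_i-c_i)(\bar{z}_i-\bar{u}_i)-\kappa_i\dz(r_i\bar{u}_i)\\
&-c_i^{-1}\big(b_i(\sat(u))+w_i+\tilde{w}_i\big)+\rho.
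\end{split}
\end{equation*}
We abbreviate this system as
\begin{equation}\label{compact}
\dot{X}=F(X)+\rho(t)\one+d(t),\quad\|d(t)\|_\infty\le\omega,
\end{equation}
where $d$ collects the terms in $\tilde{w}$. Assumption \ref{A2} gives $c_i\ge\kappa_ir_i$ and $a_i\ge c_i$. Together with Assumption \ref{A1}(i), this yields
\begin{equation}\label{kamke}
X\le X',\ X_j=X_j'\ \Longrightarrow\ F_j(X)\le F_j(X').
\end{equation}
The equilibrium $\bX(\rho)$ that belongs to $\bu(\rho)$ has the components
\begin{equation}\label{curve}
\begin{split}
\bX_i(\rho)&=\frac{\bu_i(\rho)-\kappa_ip_i\dz(\bu_i(\rho))}{r_i}+\frac{\rho}{c_i},\\
\bX_{n+i}(\rho)&=\bu_i(\rho)/r_i,\quad i=1,\dots,n.
\end{split}
\end{equation}
It satisfies $F(\bX(\rho))=-\rho\one$. By Proposition \ref{Pss} and $\kappa_ip_i\le1$, each $\bX_j$ is a continuous increasing bijection of $\R$. Along a solution, we can thus define the continuous functions
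\[
M(t)=\max_j\bX_j^{-1}(X_j(t)),\quad m(t)=\min_j\bX_j^{-1}(X_j(t)).
\]
They satisfy $\bX(m(t))\le X(t)\le\bX(M(t))$. Although $M$ and $m$ cannot be measured, the following lemma bounds them by the measured quantity $\Delta(I)=|I|^{-1}\sum_j\osc_IX_j$.

\begin{Lemma}\label{Lcert}
Under Assumptions \ref{A1} and \ref{A2}, let $I=[t',t'']$ with $t'<t''$, and suppose that $\rho_-+\omega\le\rho(t)\le\rho_+-\omega$ on $[t',t'')$. Then
\begin{equation}\label{invar}
\begin{split}
M(t)&\le\max\{M(t'),\rho_+\},\\
m(t)&\ge\min\{m(t'),\rho_-\},\quad t\in I,
\end{split}
\end{equation}
and
\begin{equation}\label{cert}
\rho_--\Delta(I)\le m(t'')\le M(t'')\le\rho_++\Delta(I).
\end{equation}
\end{Lemma}
\begin{Proof}
We prove the bounds on $M$; those on $m$ are symmetric. Let $\epsilon\ge0$ and $t\in[t',t'')$ satisfy $M(t)>\rho_++\epsilon$. Let $J$ be the set of indices $j$ with $X_j(t)=\bX_j(M(t))$. By \eqref{compact} and \eqref{kamke}, the right derivative of $X_j$ at $t$, for $j\in J$, is at most
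\[
F_j(\bX(M(t)))+\rho_+=\rho_+-M(t)<-\epsilon.
\]
By continuity, for every sufficiently small $h>0$, the maximum defining $M(t+h)$ is attained at some $j\in J$. For this index,
\begin{equation}\label{drop}
\begin{split}
\bX_j(M(t+h))&=X_j(t+h)<X_j(t)-\epsilon h\\
&=\bX_j(M(t))-\epsilon h.
\end{split}
\end{equation}
In particular, $M(t+h)<M(t)$. A continuous function with nonpositive upper right Dini derivative is nonincreasing. Taking $\epsilon=0$, we see that $M$ is nonincreasing on every subinterval where it exceeds $\rho_+$. This proves \eqref{invar}.

Now suppose that $M(t'')>\rho_++\epsilon$ for some $\epsilon>0$. Applying \eqref{invar} to the intervals $[t,t'']$ shows that $M>\rho_++\epsilon$ on all of $I$. Let $\Pi_j$ be the projection of $\R$ onto the interval $X_j(I)$, and define
\[
\Phi(t)=\sum_{j=1}^{2n}\Pi_j\big(\bX_j(M(t))\big).
\]
Fix $t\in[t',t'')$ and a small $h>0$. No term of $\Phi$ increases from $t$ to $t+h$, because $M(t+h)<M(t)$. For the index in \eqref{drop}, both values lie in $X_j(I)$ and are left unchanged by $\Pi_j$. Hence $\Phi(t+h)\le\Phi(t)-\epsilon h$. Since $\Phi$ is continuous, it follows that
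\[
\epsilon|I|\le\Phi(t')-\Phi(t'')\le\sum_{j=1}^{2n}\osc_IX_j.
\]
Thus $\epsilon\le\Delta(I)$, which proves \eqref{cert}.
\end{Proof}

Lemma \ref{Lcert} will show that the direction $\sigma_{k+1}$ can be wrong only when $\rho_k$ is already close to $\rho^*$. The next lemma shows that the rule \eqref{update} tolerates such errors. Let
\begin{equation*}
\begin{split}
e_k&=\rho^*-\rho_k,\quad E_0=|e_0|+\delta_0,\\
K&=1+\lfloor\log_{6/5}(3E_0/\delta_0)\rfloor.
\end{split}
\end{equation*}

\begin{Lemma}\label{Lsearch}
Suppose that \eqref{update} holds and that
\begin{equation}\label{oracle}
\sigma_{k+1}e_k\ge-\delta_k/4-\omega,\quad k\ge0.
\end{equation}
Then the sequences $e_k$ and $\delta_k$ are bounded, and
\begin{equation}\label{limsup}
\limsup_{k\to\infty}|e_k|\le5(\omega+\delta_{\min}).
\end{equation}
If $\omega=\delta_{\min}=0$, then
\begin{equation}\label{rate}
\max\{|e_k|,3\delta_k\}\le4E_0\,(0.9)^{\max\{k-K,0\}},\quad k\ge0.
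\end{equation}
\end{Lemma}
\begin{Proof}
Call $k\ge1$ a reversal if $\sigma_{k+1}\ne\sigma_k$. Since $\delta_{k-1}\le2\delta_k$, \eqref{oracle} gives, for $k\ge1$,
\[
\sigma_ke_k=\sigma_ke_{k-1}-\delta_k\ge-\tfrac32\delta_k-\omega.
\]
At a reversal, \eqref{oracle} also gives $\sigma_ke_k\le\delta_k/4+\omega$. Hence
\begin{equation}\label{rev}
|e_k|\le\tfrac32\delta_k+\omega\quad\mbox{at every reversal }k.
\end{equation}

Next, let $l>k\ge0$ and $\sigma_{k+1}=\dots=\sigma_l$. Then $\delta_l=(6/5)^{l-k-1}\delta_{k+1}$. If $l\ge k+2$, then $\sum_{j=k+1}^{l-1}\delta_j=6\delta_{l-1}-5\delta_{k+1}$, and \eqref{oracle} yields
\[
-\delta_{l-1}/4-\omega\le\sigma_le_{l-1}\le|e_k|-6\delta_{l-1}+5\delta_{k+1}.
\]
Using $\delta_l=6\delta_{l-1}/5$, we obtain
\begin{equation}\label{run}
\delta_l\le\tfrac{24}{115}\big(|e_k|+5\delta_{k+1}+\omega\big).
\end{equation}
This inequality is trivially true for $l=k+1$ as well. It shows that the direction cannot stay constant forever. So there are infinitely many reversals $k_1<k_2<\cdots$.

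Let $k=k_q$ and $k<l\le k_{q+1}$. Since $\delta_k\ge\delta_{\min}$, we have $\delta_{k+1}\le(\delta_k+\delta_{\min})/2$. Then \eqref{rev} and \eqref{run} give
\begin{equation}\label{contract}
\delta_l\le\tfrac{96}{115}\delta_k+\tfrac{1}{115}(48\omega+60\delta_{\min}).
\end{equation}
Hence the step sizes are bounded, and
\[
\limsup_{q\to\infty}\delta_{k_q}\le(48\omega+60\delta_{\min})/19.
\]
The sequence $e_k$ is monotone between consecutive reversals. Therefore \eqref{rev} gives $\limsup_k|e_k|\le(91\omega+90\delta_{\min})/19$, which implies \eqref{limsup}.

Finally, let $\omega=\delta_{\min}=0$. By \eqref{run} with $k=0$ and $\delta_1\le6\delta_0/5$, we have $\delta_l\le\frac43E_0$ for $0\le l\le k_1$. By \eqref{rev} and monotonicity, $|e_l|\le2E_0$ for these $l$. Since $\delta_{k_1}\ge(6/5)^{k_1-1}\delta_0/2$, we also get $k_1\le K$.

For $k=k_q<l\le k_{q+1}$, the ratio $\delta_l/\delta_k$ equals $\frac12(6/5)^{l-k-1}$. As $\frac12(6/5)^3>\frac{96}{115}$, \eqref{contract} forces $l-k\le3$. For $l-k=1,2,3$, the ratio is $0.5$, $0.6$, $0.72$, respectively. Thus
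\[
\delta_k/2\le\delta_l\le(0.9)^{l-k}\delta_k.
\]
By \eqref{rev} and monotonicity, $|e_l|\le\frac32\delta_k\le3\delta_l$. Induction on $q$ now gives $|e_l|\le3\delta_l\le4E_0(0.9)^{l-k_1}$ for all $l\ge k_1$, and \eqref{rate} follows.
\end{Proof}

With these two lemmas and Proposition \ref{Pss}, we can solve Problem \ref{P1}.

\begin{Theorem}\label{Tmain}
Under Assumptions \ref{A1} and \ref{A2}, apply the control law \eqref{law} with the mechanism \eqref{trigger}--\eqref{update} to the network \eqref{plant}, and let the disturbance be $w+\tilde{w}(t)$ with \eqref{omega}. Then every solution exists for all $t\ge0$, the signals $x$, $z$, $\rho_k$ and $\delta_k$ are bounded, and $T\le t_{k+1}-t_k<\infty$ for all $k$. With $\epsilon=6\omega+5\delta_{\min}$,
\begin{equation}\label{ultimate}
\begin{split}
\liminf_{t\to\infty}X(t)&\ge\bX(\rho^*-\epsilon),\\
\limsup_{t\to\infty}X(t)&\le\bX(\rho^*+\epsilon).
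\end{split}
\end{equation}
If $\omega=\delta_{\min}=0$, the following statements also hold.
\begin{enumerate}
\item The controller solves Problem \ref{P1}.
\item The references and the step sizes satisfy \eqref{rate}.
\item The limit is stable: $X(t)-\bX(\rho^*)$, $e_k$ and $\delta_k$ remain arbitrarily small if their initial values are sufficiently small.
\item If \eqref{strong} holds, and in particular if $b(v)=Bv$ for an M-matrix $B$, then the inter-event times are bounded and $X(t)\to\bX(\rho^*)$ exponentially in $t$.
\end{enumerate}
\end{Theorem}
\begin{Proof}
The map $F$ is continuous and grows at most linearly, and events are at least $T$ apart. Hence solutions exist for all $t\ge0$. If $t_k$ were the last event, then $X$ would be bounded by \eqref{invar}. This would give $\Delta(I_{k,j})\to0$ as $j\to\infty$, so \eqref{trigger} would produce another event. Thus every $t_k$ is finite.

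We next verify \eqref{oracle}. Put $\epsilon_k=\delta_k/4+\omega$. Applying \eqref{cert} to the window that ends at $t_{k+1}$ gives
\begin{equation}\label{atevent}
\rho_k-\epsilon_k\le m(t_{k+1})\le M(t_{k+1})\le\rho_k+\epsilon_k,
\end{equation}
and therefore
\[
\bu(\rho_k-\epsilon_k)\le u(t_{k+1})\le\bu(\rho_k+\epsilon_k).
\]
We combine this with Proposition \ref{Pss}(2).

Suppose that $\sigma_{k+1}=-1$. The first alternative in \eqref{direction} implies $\rho_k+\epsilon_k>\overline{\lambda}$, and the second implies $\rho_k+\epsilon_k\ge\max\{0,\underline{\lambda}\}$. In both cases, $\rho^*\le\rho_k+\epsilon_k$.

Suppose that $\sigma_{k+1}=1$. Then $u(t_{k+1})\le\one$, so $\rho_k-\epsilon_k\le\overline{\lambda}$. In addition, either $\rho_k\le0$, or some $u_i(t_{k+1})<-1$ and thus $\rho_k-\epsilon_k<\underline{\lambda}$. In both cases, $\rho_k-\epsilon_k\le\rho^*$. This proves \eqref{oracle}.

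By Lemma \ref{Lsearch}, $\rho_k$ and $\delta_k$ are bounded. By \eqref{invar}, so is $X$, and hence so are $x$ and $z$. It follows that $\Delta([t/2,t])\to0$ as $t\to\infty$. Applying \eqref{cert} on $[t/2,t]$ and using \eqref{limsup}, we obtain $\limsup M(t)\le\rho^*+\epsilon$ and $\liminf m(t)\ge\rho^*-\epsilon$. This proves \eqref{ultimate}.

From now on, let $\omega=\delta_{\min}=0$. Then $X(t)\to\bX(\rho^*)$, so $v(t)\to v^*=\sat(\bu(\rho^*))$ and $x(t)\to y(v^*)$. Statement (1) follows from Proposition \ref{Pss}(3), and statement (2) follows from Lemma \ref{Lsearch}. By \eqref{invar} and \eqref{rate}, both $M(t)$ and $m(t)$ stay within
\[
\max\{|M(0)-\rho^*|,\ |m(0)-\rho^*|,\ 4E_0\}
\]
of $\rho^*$. Since each $\bX_j$ is a homeomorphism, this bound and \eqref{rate} give (3).

To prove (4), let $\gamma'=\min\{\gamma,\min_i\eta_ia_i\kappa_i\}$. For $\rho>\rho'$, \eqref{strong} gives
\begin{equation*}
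\begin{split}
(\rho-\rho')\eta^TA\one&=\eta^TA\big(Y(\bu(\rho))-Y(\bu(\rho'))\big)\\
&\ge\gamma'\one^T\big(\bu(\rho)-\bu(\rho')\big).
\end{split}
\end{equation*}
So $\bu$ is Lipschitz. By \eqref{curve}, $\sum_j\bX_j$ has a Lipschitz constant $\Lambda$.

Let $k\ge1$. We have $|\rho_k-\rho_{k-1}|=\delta_k$ and $\delta_{k-1}\le2\delta_k$. Hence \eqref{atevent} and \eqref{invar} give, for $t\in[t_k,t_{k+1}]$,
\[
\rho_k-\tfrac32\delta_k\le m(t)\le M(t)\le\rho_k+\tfrac32\delta_k.
\]
Thus $\Delta(I)\le3\Lambda\delta_k/|I|$ on every window in this interval, and any such window with $|I|\ge12\Lambda$ triggers an event. Since the window lengths double, $t_{k+1}-t_k\le T_1:=\max\{T,48\Lambda\}$. For $t\in[t_k,t_{k+1}]$, we therefore have $k\ge(t-t_1)/T_1$ and
\[
\|X(t)-\bX(\rho^*)\|_\infty\le\Lambda\big(|e_k|+\tfrac32\delta_k\big).
\]
Exponential convergence now follows from \eqref{rate}.
\end{Proof}

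\begin{Remark}
The estimate \eqref{rate} involves the network only through $|\rho^*-\rho_0|$. A large, slow or strongly coupled network makes the trigger \eqref{trigger} wait longer, but it does not change the bound on the number of broadcasts needed for a given accuracy of the reference. The corresponding accuracy of the state depends on the network through the curve $\bX$.
\end{Remark}

\begin{Remark}
The convergence is not claimed to be uniform as $\delta_0\to0$. With $\delta_{\min}=0$, the response to a late change of the disturbance can be slow, because the step size first has to grow again. A positive $\delta_{\min}$ keeps the step size away from zero, at the price of the residual error in \eqref{ultimate}. It also keeps the inter-event times bounded along every solution, since $X$ is bounded.
\end{Remark}

\section{An Example}
The matrices in the proof of Theorem \ref{Tconj} have large off-diagonal entries. The following example shows that \eqref{rankone} can also fail under mild coupling.

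Consider a line of $n=16$ agents with $a_i=1$ and
\[
b_1(v)=v_1,\qquad b_i(v)=v_i-v_{i-1},\quad i=2,\dots,16.
\]
Write $b(v)=Bv$, and take $w=w_B$ as in \eqref{op}. The steady states with equal errors are $v_i=v_i^0+i(\lambda+1)$. Hence $\underline{\lambda}=-16/15$ and $\overline{\lambda}=\rho^*=-1$.

First, apply \eqref{rankone} with $p_i=r_i=1$ and
\[
\beta=\tan^2(\pi/10)=1-2/\sqrt5<1/9.
\]
Then $h_i=1$, and \eqref{eig} reduces to
\[
s+\beta+\beta\sum_{j=1}^{15}(1+s)^{-j}=0.
\]
For $\mathrm{Re}\,s>0$, this is equivalent to $\phi(s)=1$, where
\[
\phi(s)=(1+s+s^2/\beta)(1+s)^{15}.
\]
At $s_0=\mathrm{i}\sqrt{\beta}$, the first factor equals $s_0$ and the second has argument $3\pi/2$. So $\phi(s_0)$ is real and positive, and
\[
\phi(s_0)^2=\beta(1+\beta)^{15}<\tfrac19\big(\tfrac{10}{9}\big)^{15}<1.
\]
For a polynomial $P$ with zeros $s_j$, we have $P'(s_0)/P(s_0)=\sum_j(s_0-s_j)^{-1}$. All zeros of $\phi$ have negative real parts, so $\phi'(s_0)/\phi(s_0)$ has a positive real part. Since $0<\phi(s_0)<1$, the number $\phi'(s_0)/(\phi(s_0)-1)$ has a negative real part. Therefore $\phi-1$ has a zero with positive real part, and the fair equilibrium is unstable.

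The instability persists if, for a small $\epsilon>0$, we take $p_i=1+\epsilon$, replace $B$ by $B+\epsilon(17I-\one\one^T)$, and update $w_B$ accordingly. The new matrix belongs to $\mathcal{M}$ and is strictly diagonally dominant by rows and by columns. The gains are identical and satisfy $p_i>r_i$. They also satisfy the tuning rule in Assumption 3 of \cite{AR}, since $a_ip_i=(1+\epsilon)r_i$ and $\frac{\beta}{2}\sum_ip_i\le1$.

Now keep the same PI gains and apply \eqref{law} and \eqref{trigger}--\eqref{update} with $\kappa_i=1/2$, $T=1$, $\delta_{\min}=0$, $\rho_0=0$ and $\delta_0=1$. Assumptions \ref{A1} and \ref{A2} and condition \eqref{strong} hold for both networks. By Theorem \ref{Tmain}, $x(t)\to-\one$ and $v(t)\to v^0$ exponentially from every initial state, and broadcasts are at least one time unit apart. Here $E_0=2$ and $K=10$, so \eqref{rate} gives
\[
|\rho_k+1|\le8\,(0.9)^{k-10},\quad k\ge10.
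\]
In particular, the reference stays within $0.01$ of its optimal value after at most $74$ one-bit broadcasts. The same count holds for every admissible network with $|\rho^*|\le1$, whatever its size.

\section{Conclusion}
We have solved the global fair regulation problem for capacity-limited networks with an unknown nonlinear coupling. The conjectured convergence of rank-one anti-windup coordination fails for three or more agents, and for five or more agents the instability extends to all controllers that equalize the errors around a smooth nondegenerate operating point. Local PI loops with an event-triggered common reference converge for the entire class, with a prescribed minimal inter-event time and a logarithmic number of broadcasts. The two-agent case of the conjecture, the effect of measurement noise, and agents of higher order are not covered by our results.

\end{document}
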